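\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Os}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\erf}{\operatorname{erf}}

\title{Liouville theorems for the Navier--Stokes equations by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the Liouville theorems of Koch, Nadirashvili, Seregin and \v Sver\'ak for bounded ancient solutions of the Navier--Stokes equations, in the plane and in the axi-symmetric case. All three theorems come from one Caccioppoli inequality. No compactness argument, strong maximum principle, Harnack inequality or De~Giorgi--Moser iteration is involved. The applications to axi-symmetric singularities then follow from a single re-scaling and an explicit barrier.
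\end{abstract}

\section{Introduction}

Magnifying a solution of the Navier--Stokes equations
\begin{equation}\label{nse}
\partial_tu+u\cdot\nabla u+\nabla p-\Delta u=0,\qquad \div u=0
\end{equation}
near points where its speed is large produces a bounded solution in $\R^n\times(-\infty,0)$, called an \emph{ancient solution}. A rigidity theorem for such solutions can therefore restrict the ways in which singularities form. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved that a bounded ancient weak solution is independent of $x$ in three situations:

\smallskip
\noindent{\sl the flow is planar; the flow is axi-symmetric and has no swirl; the flow is axi-symmetric and $|u|\le K/r$, where $r$ is the distance to the axis.}
\smallskip

\noindent They deduced that an axi-symmetric solution cannot blow up at time $T$ if $|u|\le K/r$, or if $|u|\le K/\sqrt{T-t}$ and $u$ decays far from the axis. These are Theorems 5.1--5.3, 6.1 and 6.2 of \cite{KNSS}. We prove all five, with no additional hypotheses.

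Each Liouville theorem concerns a scalar $f$ which solves a drift-diffusion equation. In \cite{KNSS}, compactness and the strong maximum principle are used to find large regions in which $f$ is close to its supremum. The other known approach to the swirl, due to Chen, Strain, Tsai and Yau \cite{CSTY1,CSTY2} and extended by Lei and Zhang \cite{LZ}, establishes H\"older continuity at the axis by the methods of De~Giorgi, Nash and Moser. See \cite{SS} for local results.

It turns out that no pointwise information of either kind is needed. If $f$ is bounded and ancient, the energy inequality shows that a non-empty set $\{f>k\}$ carries functions with small Rayleigh quotient (Lemma~\ref{key}). In each of the three situations a Poincar\'e inequality forbids this. In the plane the reason is that $\curl u>k$ on the set while $u$ is bounded. Without swirl, the set lies in a cylinder. With swirl, the set has small density when $k$ is close to $\sup f$.

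The treatment of the bound $K/\sqrt{T-t}$ is also shorter. In \cite{KNSS} it is reduced to the bound $K/r$ by two successive re-scalings, whose limit must be controlled across a region where the velocity is not uniformly bounded. Here an error function barrier removes the swirl, and one re-scaling with uniformly bounded velocity handles both bounds.

Many of the ingredients are borrowed. The scalar quantities, the order of the three Liouville theorems, the splitting of a weak solution in Section~\ref{reg} and the blow-up strategy are those of \cite{KNSS}. Combining truncations with Sobolev's inequality goes back to De~Giorgi \cite{DG}. Selecting doubling radii is standard for functions of polynomial growth (see e.g.\ \cite{CM}), and our planar inequality is of Cheeger's type \cite{Ch}. The Gaussian average of a logarithm is Nash's device \cite{Nash}. It was adapted to the swirl, with cut-off functions, in \cite{CSTY2,LZ}. The paper \cite{LZ} is the closest to our proof of Theorem~\ref{swirl}: it uses the stream function and the damping produced by the axis, and it also contains the dichotomy of Proposition~\ref{blowup}. The bound \eqref{stream} on the stream function appears in \cite{LNZ}. Finally, the moving coordinate and the linear barrier of Lemma~\ref{barrier} are in a recent paper of Zhang \cite{Z}. He proves regularity of Leray--Hopf solutions with bounded initial swirl under a one-sided bound on $u_r$, using boundary H\"older estimates and a separate regularity criterion. For ancient solutions the error function replaces both of these tools.

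Apart from calculus, Sobolev's inequality and basic facts about the Laplace and heat equations, the only result we quote is the classical decay estimate \eqref{oseen} for Oseen's kernel.

\section{Preliminaries}\label{prelim}

In $\R^3$ we use cylindrical coordinates $(r,\theta,z)$, and write $u_r,u_\theta,u_z$ for the components of $u$. A function or field is \emph{axi-symmetric} if it is invariant under rotations about the $z$-axis. Such a field has \emph{no swirl} if $u_\theta=0$. We set $Q_R=B(0,R)\times(-R^2,0)$, and $C$ denotes absolute constants unless a dependence is indicated.

Two integration by parts formulae will be used. First, for a Lipschitz function $\phi$ with compact support in $\R^3$,
\begin{equation}\label{axis}
\int_{\R^3}\frac1r\,\partial_r\phi\,dx=-2\pi\int_\R\phi(0,0,z)\,dz .
\end{equation}
Second, let $u$ be a smooth axi-symmetric divergence-free field with $r|u|\le K$. The field
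\begin{equation}\label{stream}
A=\frac{e_\theta}{r}\int_0^r s\,u_z(s,z)\,ds
\end{equation}
satisfies $|A|\le K$ and $\curl A=u_re_r+u_ze_z$. If $\psi$ is smooth and axi-symmetric, then $u\cdot\nabla\psi=\curl A\cdot\nabla\psi$, and so
\begin{equation}\label{drift}
\Big|\int\phi\,u\cdot\nabla\psi\,dx\Big|=\Big|\int A\cdot(\nabla\phi\times\nabla\psi)\,dx\Big|\le K\int|\nabla\phi\times\nabla\psi|\,dx .
\end{equation}
Both formulae remain true when compact support is replaced by Gaussian decay and the other factors grow at most polynomially.

We consider the equation
\begin{equation}\label{scalar}
\partial_tf+u\cdot\nabla f+\frac\sigma r\,\partial_rf=\Delta f\qquad\text{in }\R^n\times(-\infty,0),
\end{equation}
where either $n=2$ and $\sigma=0$, or $n=3$ and $\sigma=\pm2$. The drift $u$ is bounded, divergence-free and smooth in $x$. Solutions are assumed to be smooth in $x$, Lipschitz in $(x,t)$ on bounded sets, and to satisfy \eqref{scalar} almost everywhere. When $\sigma=2$ we also require that $f=0$ on the axis.

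\begin{Lemma}\label{key}
Let $f$ be a bounded solution of \eqref{scalar} and let $0<k<\sup f$. For arbitrarily large $R$ there is a Lipschitz function $h\not\equiv0$ on $\R^n\times(-\infty,0)$, vanishing outside $Q_{2R}\cap\{f>k\}$, such that
\begin{equation}\label{ray1}
\iint|\nabla h|^2\le \frac{C(1+\|u\|_\infty)}{R}\iint h^2 .
\end{equation}
If $n=3$ and $u$ is axi-symmetric with $r|u|\le K$, then also
\begin{equation}\label{ray2}
\iint|\nabla h|^2\le \frac{C(1+K^2)}{R^2}\iint h^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $g=(f-k)_+$ and $E(R)=\iint_{Q_R}g^2$. For large $R$ we have $0<E(R)\le C\|g\|_\infty^2R^5$. Hence there are arbitrarily large $R$ with $E(2R)\le 2^6E(R)$, and we fix such an $R\ge1$. Take a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\eta=\chi(|x|/R)\,\chi(-t/R^2),\qquad h=g\eta .
\]
Then $|\partial_t\eta|+|\nabla\eta|^2+|\partial_r\eta|/r\le CR^{-2}$ and $0<E(2R)\le2^6\iint h^2$.

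We multiply \eqref{scalar} by $g\eta^2$ and integrate by parts. On the left there appear the boundary term $\frac12\int h^2(x,0)\,dx$ and, by \eqref{axis}, the axis term $-\sigma\pi\iint h^2(0,0,z,t)\,dz\,dt$. The latter is non-negative if $\sigma\le0$, and it vanishes if $\sigma=2$. Dropping both, we get
\begin{align*}
\iint|\nabla h|^2&\le\iint g^2\Big(\eta\,\partial_t\eta+|\nabla\eta|^2+\frac\sigma r\,\eta\,\partial_r\eta\Big)+\iint g^2\eta\,u\cdot\nabla\eta\\
&\le CR^{-2}E(2R)+\iint g^2\eta\,u\cdot\nabla\eta .
\end{align*}
The last integral is at most $C\|u\|_\infty R^{-1}E(2R)$, which proves \eqref{ray1}. In the axi-symmetric case we use \eqref{drift} instead. Since $\nabla(g^2\eta)\times\nabla\eta=2g\,\nabla h\times\nabla\eta$, the same integral is at most
\[
2K\iint g\,|\nabla h|\,|\nabla\eta|\le\frac12\iint|\nabla h|^2+CK^2R^{-2}E(2R).
\]
This proves \eqref{ray2}.
\end{proof}

\section{Bounded solutions of Navier--Stokes}\label{reg}

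This section contains the routine regularity facts which allow us to work with weak solutions. A bounded divergence-free field $u$ is a \emph{weak solution} of \eqref{nse} if
\[
\iint u\cdot(\partial_t\varphi+\Delta\varphi)+(u\otimes u):\nabla\varphi=0
\]
for all smooth, compactly supported, divergence-free $\varphi$.

Let $S(t)$ be the heat semigroup and $P$ the Helmholtz projection. The operator $S(t)P\div$ is the convolution with $\Os_t(x)=t^{-(n+1)/2}\Os(x/\sqrt t)$, where $\Os$ is smooth and
\begin{equation}\label{oseen}
|\nabla^j\Os(x)|\le C(j)(1+|x|)^{-n-1-j},\qquad \int\Os\,dx=0 ;
\end{equation}
see \cite[Chapter 11]{LR}. We call $u$ a \emph{mild solution} in $\R^n\times(0,T)$ if
\begin{equation}\label{mild}
u(t)=S(t-s)u(s)-\int_s^t\Os_{t-\tau}*(u\otimes u)(\tau)\,d\tau
\end{equation}
holds for $s=0$, with some bounded divergence-free datum $u(0)=u_0$. It then holds for all $0<s<t<T$. An ancient solution is mild if \eqref{mild} holds for all $s<t<0$. Mild solutions are weak solutions.

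\begin{Proposition}\label{smooth}
Let $u$ be a weak solution in $\R^n\times(0,T)$ with $|u|\le N$.

{\rm(i)} For $j\ge1$ and $\delta>0$ we have $|\nabla^ju|\le C(j,\delta,T,N)$ in $\R^n\times(\delta,T)$.

{\rm(ii)} If $n=3$ and $u\to0$ as $r\to\infty$, uniformly in $z$ and $t$, then $u$ is mild.
\end{Proposition}

\begin{proof}
Write $u=w+D$, where $D(t)=-\int_0^t\Os_{t-\tau}*(u\otimes u)\,d\tau$. The field $D$ is a weak solution of the Stokes system with force $-\div(u\otimes u)$, and $|D|\le C\sqrt TN^2$. Thus $w$ is bounded, and $(\partial_t-\Delta)w$ is both divergence-free and curl-free. For a space-time mollification $w_\ve$ of $w$, the field $(\partial_t-\Delta)w_\ve$ is therefore bounded and harmonic in $x$, hence independent of $x$. It follows that $\nabla w_\ve(t)=\nabla S(t-s)w_\ve(s)$. In the limit, $\nabla w$ solves the heat equation and $|\nabla^jw|\le C(j)t^{-j/2}\|w\|_\infty$.

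(i) Let $C^\alpha$ be the H\"older space, understood as $W^{\alpha,\infty}$ for integer $\alpha$. By \eqref{oseen},
\[
\|\Os_t*F\|_{C^{\alpha+1/2}}\le C(\alpha,T)\,t^{-3/4}\|F\|_{C^\alpha},\qquad 0<t<T,\quad\alpha=0,\tfrac12,1,\dots
\]
Indeed, for $\alpha=0$ one interpolates between $\|\Os_t\|_{L^1}\le Ct^{-1/2}$ and $\|\nabla\Os_t\|_{L^1}\le Ct^{-1}$. For $\alpha=\frac12$ one uses $\int\nabla\Os_t=0$ and $\int|x|^{1/2}|\nabla\Os_t|\le Ct^{-3/4}$. The other cases follow by differentiation. Since $C^\alpha$ is an algebra, a bound for $u$ in $L^\infty(0,T;C^\alpha)$ gives a bound for $D$, and hence for $u$, in $L^\infty(\delta,T;C^{\alpha+1/2})$. Repeating this step from later initial times proves (i).

(ii) The kernel $\Os_t(x)$ is integrable over $\R^3\times(0,T)$, so $D$, and with it $w$, tends to zero uniformly as $r\to\infty$. The differences $w(x,t)-w(x+\lambda e_1,t)$ solve the heat equation, because $\nabla w$ does. Letting $\lambda\to\infty$, we see that $w$ is a bounded solution of the heat equation. Hence $w(t)=S(t)u_0$ for a bounded divergence-free $u_0$.
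\end{proof}

For a mild solution with $|u|\le N$, formula \eqref{mild} gives in addition
\begin{equation}\label{time}
\|u(t)-u(s)\|_\infty\le C\sqrt{t-s}\,\big(\|\nabla u(s)\|_\infty+N^2\big).
\end{equation}
In particular $u$ and its spatial derivatives are continuous after the initial time.

Now let $u$ be a bounded ancient weak solution. By (i), applied on time intervals of fixed length, each spatial derivative of $u$ is bounded in $\R^n\times(-\infty,0)$. Testing with curls gives the usual equation for $\omega=\curl u$, which shows that each $\nabla^j\omega$ is Lipschitz in $(x,t)$. We obtain the following three classical solutions of \eqref{scalar}, with the regularity required in Section~\ref{prelim}.

\begin{itemize}
\item If $n=2$, the scalar $\omega$ is a bounded solution with $\sigma=0$.

\item If $u$ is axi-symmetric with no swirl, then $\omega=\omega_\theta e_\theta$, and $\Omega=\omega_\theta/r$ is a solution with $\sigma=-2$. It is bounded and regular across the axis, because $\Omega=\int_0^1s\,(\curl\omega)_3(sx_1,sx_2,z,t)\,ds$.

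\item If $u$ is axi-symmetric, then $\Gamma=ru_\theta=x_1u_2-x_2u_1$ is a solution with $\sigma=2$. To see this, test \eqref{nse} with the divergence-free fields $\phi\,re_\theta$, where $\phi$ is an axi-symmetric function. Since $\partial_r\Gamma/r=\omega_3$ is bounded, the equation shows that $\partial_t\Gamma$, like $\nabla\Gamma$, is $O(1+r)$. For mild solutions, on any time interval, it shows that $\partial_t\Gamma$ is continuous.
\end{itemize}

\section{Liouville theorems}\label{liouville}

We begin with the plane.

\begin{Theorem}\label{plane}
Every bounded weak solution of \eqref{nse} in $\R^2\times(-\infty,0)$ has the form $u(x,t)=b(t)$, with $b$ bounded and measurable.
\end{Theorem}

\begin{proof}
Suppose $\omega\not\equiv0$. Choose $f=\pm\omega$ and $k$ with $0<k<\sup f$, and let $h$ be given by Lemma~\ref{key}. Since $f>k$ wherever $h\ne0$,
\[
k\iint h^2\le\pm\iint h^2\curl u\le2\|u\|_\infty\|h\|_2\|\nabla h\|_2 .
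\]
Thus $\|h\|_2\le2k^{-1}\|u\|_\infty\|\nabla h\|_2$, which contradicts \eqref{ray1} for large $R$. So $\omega=0$, and $u$ is bounded and harmonic in $x$, hence independent of $x$.
\end{proof}

\begin{Theorem}\label{noswirl}
Every bounded axi-symmetric weak solution of \eqref{nse} in $\R^3\times(-\infty,0)$ with no swirl has the form $u(x,t)=(0,0,b_3(t))$, with $b_3$ bounded and measurable.
\end{Theorem}

\begin{proof}
Suppose $\Omega\not\equiv0$, and apply Lemma~\ref{key} to $f=\pm\Omega$ with $0<k<\sup f$. The set $\{f>k\}$ lies in the cylinder $r\le L=\|\omega\|_\infty/k$, so that
\[
\iint h^2=-2\iint x_1h\,\partial_1h\le2L\|h\|_2\|\nabla h\|_2 .
\]
This again contradicts \eqref{ray1} for large $R$. Hence $\omega=0$ and $u=b(t)$. By symmetry, $b$ is parallel to the axis.
\end{proof}

In the presence of swirl we use the scale-invariant estimate \eqref{ray2}. The point of the next proof is that, when tested against a Gaussian, the singular drift $\frac2r\partial_r$ becomes exactly a damping term.

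\begin{Theorem}\label{swirl}
Let $u$ be a bounded axi-symmetric weak solution of \eqref{nse} in $\R^3\times(-\infty,0)$ such that $r|u|\le K$ for some $K$. Then $u=0$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{noswirl} and the decay of $u$, it is enough to show that the bounded function $\Gamma$ vanishes. If it does not, let $f=\pm\Gamma/\sup|\Gamma|$, with the sign chosen so that $\sup f=1$. For $0<\ve<1$ and $R>0$ put
\[
q=\log\frac{1+\ve}{1+\ve-f},\qquad\rho=(\pi R^2)^{-3/2}e^{-|x|^2/R^2},\qquad m(t)=\int q\rho\,dx .
\]
The function $q$ is bounded, vanishes on the axis, and satisfies
\[
\partial_tq+u\cdot\nabla q+\frac2r\,\partial_rq=\Delta q-|\nabla q|^2 .
\]
By \eqref{axis} we have $\int\frac2r(\partial_rq)\rho=-\int\frac2r\,q\,\partial_r\rho=4R^{-2}m$. Multiplying the equation by $\rho$ and using \eqref{drift}, we therefore find
\begin{align*}
m'+\frac4{R^2}\,m&\le\int\Big((1+K)|\nabla q||\nabla\rho|-|\nabla q|^2\rho\Big)dx\\
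&\le\frac{(1+K)^2}4\int\frac{|\nabla\rho|^2}\rho\,dx=\frac{3(1+K)^2}{2R^2}.
\end{align*}
As $m$ is bounded, integration from $t=-\infty$ gives $m\le\frac38(1+K)^2$ for all $t$ and $R$. Now $q+\log2$ is non-negative, and it exceeds $\log(1/\ve)$ where $f>1-\ve$. Also $\rho\ge R^{-3}/C$ in $B(0,2R)$. Hence, for all $t$ and $R$,
\[
\big|\{x\in B(0,2R):f(x,t)>1-\ve\}\big|\le V:=\frac{C(1+K)^2R^3}{\log(1/\ve)} .
\]
Let $R$ and $h$ be given by Lemma~\ref{key} with $k=1-\ve$. The inequalities of H\"older and Sobolev at each time, followed by \eqref{ray2}, yield
\[
\iint h^2\le CV^{2/3}\iint|\nabla h|^2\le\frac{C(K)}{(\log(1/\ve))^{2/3}}\iint h^2 .
\]
For small $\ve$ this is impossible.
\end{proof}

\section{Singularities and ancient solutions}\label{sing}

Under a type I bound in time, the swirl can be compared with explicit solutions of the one-dimensional heat equation.

\begin{Lemma}\label{barrier}
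Let $u$ be a bounded axi-symmetric mild solution in $\R^3\times(t_0,0)$, where $-\infty\le t_0<0$, and let $|u|\le K/\sqrt{-t}$. Then
\begin{equation}\label{gammabound}
|\Gamma|\le Kr/\tau+2K^2\qquad\text{whenever }\tau>0\text{ and }t_0<-\tau^2\le t<0 .
\end{equation}
If $t_0=-\infty$, then $\Gamma=0$.
\end{Lemma}

\begin{proof}
Let $\mathcal L=\partial_t+u\cdot\nabla+\frac2r\partial_r-\Delta$ and $\xi=r+2K(\tau-\sqrt{-t})$. Suppose that $\phi(\xi,t)\ge0$ is non-decreasing in $\xi$ and solves $\partial_t\phi=\partial_\xi^2\phi$ for $\xi>0$, $t>-\tau^2$. Then $\Phi(x,t)=\phi(\xi,t)$ satisfies
\[
\mathcal L\Phi=\Big(\frac K{\sqrt{-t}}+u_r+\frac1r\Big)\partial_\xi\phi\ge0\qquad\text{for }r>0 .
\]
If $|\Gamma|\le\Phi$ at $t=-\tau^2$, the same is true at later times. Indeed, the function $\Psi=e^{\lambda t}(1+|x|^2)$ has $\mathcal L\Psi>0$ when $\lambda>2+\|u\|_\infty$. For $\delta>0$, the function $\pm\Gamma-\Phi-\delta\Psi$ is negative initially, near the axis and for large $|x|$, and as a strict subsolution it cannot reach zero for a first time elsewhere.

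The choice $\phi=K\xi/\tau$ gives \eqref{gammabound}. If $t_0=-\infty$, letting $\tau\to\infty$ shows that $G=\sup|\Gamma|$ is finite. We may then choose
\[
\phi=G\,\erf\Big(\frac{\xi}{2\sqrt{t+\tau^2}}\Big),\qquad\erf(a)=\frac2{\sqrt\pi}\int_0^ae^{-s^2}ds ,
\]
whose initial value for $\xi>0$ is $G$. As $\tau\to\infty$ with $(x,t)$ fixed, the argument of $\erf$ tends to $K$. Hence $G\le G\erf(K)$, and so $G=0$.
\end{proof}

\begin{Proposition}\label{blowup}
Let $u$ be an axi-symmetric mild solution in $\R^3\times(0,T)$ which is bounded in $\R^3\times(0,T')$ for every $T'<T$. Assume that
\[
\text{\rm(a)}\quad r|u|\le K\qquad\text{or}\qquad\text{\rm(b)}\quad\sqrt{T-t}\,|u|\le K .
\]
Then $\sqrt t\,|u|\le M(K)$, with a constant that depends only on $K$.
\end{Proposition}

\begin{proof}
Otherwise there are solutions $u_k$ on intervals $(0,T_k)$, all satisfying (a) or all satisfying (b), and times $T_k'<T_k$, such that the finite numbers $N_k=\sup_{\R^3\times(0,T_k')}\sqrt t\,|u_k|$ tend to infinity. Choose $x_k=(r_k,0,z_k)$ with $r_k\ge0$, and $t_k<T_k'$, so that $M_k=|u_k(x_k,t_k)|\ge N_k/(2\sqrt{t_k})$. Define
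\[
v_k(y,s)=M_k^{-1}u_k\big(x_k+y/M_k,\;t_k+s/M_k^2\big),\qquad\tau_k^2=\tfrac34M_k^2t_k\to\infty .
\]
Then $|v_k(0,0)|=1$, and $|v_k|\le4$ for $-\tau_k^2\le s\le0$. By Proposition~\ref{smooth}(i) and \eqref{time}, a subsequence converges locally uniformly in $\R^3\times(-\infty,0]$ to a bounded field $v$ with $|v(0,0)|=1$. By dominated convergence in \eqref{mild}, $v$ is an ancient mild solution. The axis of $v_k$ is the line $y_1=-d_k$, $y_2=0$, where $d_k=M_kr_k$, and we may assume that $d_k\to d\in[0,\infty]$. If $d$ is finite, $v$ is axi-symmetric about the limiting line.

In case (a) we have $d\le K$, and $v$ inherits the bound (a) relative to its axis. Theorem~\ref{swirl} gives $v=0$, a contradiction.

In case (b), $|v_k|$ and $|v|$ are bounded by $K/\sqrt{-s}$. We claim that $v$ is independent of $y$. If $d<\infty$, this follows from Lemma~\ref{barrier} and Theorem~\ref{noswirl}. Suppose that $d=\infty$. For each $a\in\R$, the rotations by the angles $a/d_k$ about the axes of the $v_k$ converge to the translation by $ae_2$, so $v$ is independent of $y_2$. Moreover, by \eqref{gammabound}, the angular component of $v_k$ is at most $K/\tau_k+2K^2/r$, where $r$ is the distance to the axis of $v_k$. This bound tends to zero locally uniformly, while $e_\theta\to e_2$, so the second component of $v$ vanishes. Thus $v$ is a planar solution, and the claim follows from Theorem~\ref{plane}.

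Since $\int\Os=0$, formula \eqref{mild} now shows that $v$ is constant in time as well. The bound $K/\sqrt{-s}$ forces this constant to be zero, which again contradicts $|v(0,0)|=1$.
\end{proof}

The two regularity theorems follow at once.

\begin{Theorem}\label{space}
Let $u$ be an axi-symmetric weak solution of \eqref{nse} in $\R^3\times(0,T)$, bounded in $\R^3\times(0,T')$ for every $T'<T$. If $|u|\le K/r$, then $u$ is a mild solution with some datum $u_0\in L^\infty$, and $|u|\le M_1(K)\|u_0\|_\infty$ in $\R^3\times(0,T)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{smooth}(ii), applied on each $(0,T')$, the solution is mild. The function $H(t)=\sup_{\R^3\times(0,t)}|u|$ is continuous, and $H\le\|u_0\|_\infty+C\sqrt t\,H^2$ by \eqref{mild}. Hence $H\le2\|u_0\|_\infty$ as long as $4C\sqrt t\,\|u_0\|_\infty<1$. For the remaining times we use the bound $|u|\le M(K)/\sqrt t$ of Proposition~\ref{blowup}.
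\end{proof}

\begin{Theorem}\label{timeI}
Let $u$ be an axi-symmetric weak solution of \eqref{nse} in $\R^3\times(0,T)$ with $|u|\le K/\sqrt{T-t}$. Assume that, for some $R_0>0$, we also have $|u|\le K/r$ when $r\ge R_0$. Then $u$ is a mild solution, and $|u|\le M_2(K)/\sqrt T$ in $\R^3\times(0,T)$.
\end{Theorem}

\begin{proof}
The solution is mild by Proposition~\ref{smooth}(ii). The bound follows from the hypothesis for $t\le T/2$, and from Proposition~\ref{blowup} for $t\ge T/2$.
\end{proof}

\begin{Remark}
In \cite{KNSS} the conclusion of both theorems is written as a bound depending on $K$ alone. The scaling of \eqref{nse} preserves $K$ but not $\sup|u|$, so such a bound presupposes a choice of scale. Theorems~\ref{space} and~\ref{timeI} give it under the normalizations $\|u_0\|_\infty=1$ and $T=1$, respectively. In Theorem~\ref{timeI} the decay for large $r$ serves only to show that $u$ is mild, and it can be omitted for mild solutions.
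\end{Remark}

\end{document}
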